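\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the arithmetical completeness theorems for monotonic modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Prov}{\mathrm{Prov}}
\newcommand{\Proof}{\mathrm{Proof}}
\newcommand{\Fml}{\mathrm{Fml}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}{\overline}
\newcommand{\M}{\mathbf{M}}
\newcommand{\DT}{\mathbf{D3}}
\newcommand{\CP}{\mathbf{P}}
\newcommand{\CD}{\mathbf{D}}
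\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\MN}{\mathsf{MN}}
\newcommand{\MNF}{\mathsf{MN4}}
\newcommand{\MNP}{\mathsf{MNP}}
\newcommand{\MND}{\mathsf{MND}}
\newcommand{\MNPF}{\mathsf{MNP4}}
\newcommand{\MNDF}{\mathsf{MND4}}

\begin{document}

\maketitle

\begin{abstract}
Kogure and Kurahashi showed that each of the monotonic modal logics $\MN$, $\MNF$, $\MNP$, $\MNPF$, and $\MND$ is the provability logic of a monotone $\Sigma_1$ provability predicate, and of a Rosser provability predicate in the last three cases.
We give a short proof of the uniform versions of these theorems by a single construction.
We define a predicate whose extension can consistently be any set of formulas that respects the derivability conditions.
Completeness then follows by induction on the number of boxes in a modal formula.
The proof needs no modal semantics, no finite frame property, and no decision procedure for the logics.
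\end{abstract}

\section{Introduction}

G\"odel's second incompleteness theorem depends on how provability in a theory $T$ is expressed.
The properties required of a provability predicate $\PR_T(x)$ are known as derivability conditions, and they turn into modal principles when $\PR_T(x)$ is written as $\Box$.
Solovay \cite{Sol} determined all modal principles of the canonical provability predicate of a $\Sigma_1$-sound theory, by simulating finite Kripke models in arithmetic.

Other predicates have other logics.
The best known examples are Rosser provability predicates, whose modal study goes back to Guaspari and Solovay \cite{GS}.
Arai \cite{Ara} constructed such predicates with prescribed derivability conditions, and Kurahashi \cite{Kur20} found one whose logic is $\mathsf{KD}$.
We are concerned with predicates that are monotone in the following sense.
\begin{description}
	\item [$\M$:] $T \vdash \varphi \to \psi$ implies $T \vdash \PR_T(\gn{\varphi}) \to \PR_T(\gn{\psi})$.
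\end{description}

Kogure and Kurahashi \cite{KK} proved uniform arithmetical completeness theorems for five logics of such predicates, namely $\MN$, $\MNF$, $\MNP$, $\MNPF$, and $\MND$.
They first establish the finite frame property for a variant of neighborhood semantics and obtain a primitive recursive list of countermodels.
They then embed these models into arithmetic by three constructions, each having a Solovay-style function that selects a world.
As far as we know, this is the only proof in the literature.
Later work on non-normal provability logics \cite{Kog,KK2,KK3} also proceeds by embedding countermodels.

The purpose of this paper is to prove the five theorems, in full strength, without embedding any models.
Call a set $Z$ of formulas admissible if it has the closure properties that the derivability conditions demand of a set of provable formulas.
Our predicate behaves normally until $T$ refutes the statement that its extension is $Z$, for some finite $Z$ that looks admissible so far.
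At that moment it takes $Z$ as its extension.
The derivability conditions therefore hold by design.
On the other hand, such a refutation would make $T$ inconsistent, so $T$ allows every admissible set as the extension.
This property gives completeness by a short induction.
The induction takes place outside arithmetic, and no modal reasoning has to be formalized.

Several ingredients come from earlier work.
The idea of making true whatever $T$ first refutes is the one behind the flexible and independent formulas of Kripke \cite{Kri} and Mostowski \cite{Mos}.
Enumerations of theorems that change their behavior at a nonstandard stage come from \cite{GS}, and the use of propositional satisfiability to control them comes from \cite{Ara,Kur20}.
From \cite{KK} we take the use of sets closed under provable implications and the device of listing formulas in decreasing order.
Our Claim \ref{Cl:con} was suggested by the clause of their Solovay function that reacts to refutations of $\PR_T(\gn{\varphi})$.
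The cases in our final induction parallel the modal rules of cut-free sequent calculi for monotonic logics (see \cite{Ind}), although no such calculus is used.
Becker and Sierra Miranda \cite{BS} have recently removed semantics from Solovay's proof for $\mathsf{GL}$ and $\mathsf{ER}$ in a different way, by embedding failed proof searches.

Section \ref{Sec:PP} fixes our conventions on provability predicates, and Section \ref{Sec:MML} introduces the logics.
The proof occupies Section \ref{Sec:AC}.
Section \ref{Sec:FW} comments on the limits of the method.

\section{Provability predicates}\label{Sec:PP}

Our setting is that of \cite{KK}.
We fix a consistent, primitive recursively axiomatized theory $T \supseteq \PA$ in the language $\LA$ of arithmetic.
No soundness assumption is made on $T$.
Formulas are identified with their G\"odel numbers, $\num{n}$ is the numeral $S \cdots S0$ for $n$, and $\gn{\varphi}$ is the numeral for $\varphi$.
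The numbering is a standard one in which proper subexpressions receive smaller numbers.
Thus $0$ is not a formula, and, provably in $\PA$, we have $\varphi < \neg \varphi$ and $\varphi < \theta(\gn{\varphi})$ whenever $x$ occurs free in $\theta(x)$.

The natural primitive recursive formulas for ``$x$ is a formula'' and ``$y$ is a $T$-proof of $x$'' are written $\Fml(x)$ and $\Proof_T(x, y)$, and $\Prov_T(x)$ is $\exists y\, \Proof_T(x, y)$.
A formula $\PR_T(x)$ is a \textit{provability predicate} of $T$ if the numbers $n$ with $\PA \vdash \PR_T(\num{n})$ are exactly the theorems of $T$.
It is a \textit{Rosser provability predicate} if it has the form
\begin{equation}\label{Eq:Ros}
	\exists y \bigl(\Fml(x) \land \Prf(x, y) \land \forall z < y\, \neg \Prf(\dot{\neg}(x), z) \bigr),
\end{equation}
where $\dot{\neg}$ computes negations and $\Prf(x, y)$ is a primitive recursive formula such that
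\begin{description}
	\item [(R1)] $\PA \vdash \Prf(\gn{\varphi}, \num{n}) \leftrightarrow \Proof_T(\gn{\varphi}, \num{n})$ for all $\varphi$ and $n$,
	\item [(R2)] $\PA \vdash \forall x \bigl(\Fml(x) \to (\exists y\, \Prf(x, y) \leftrightarrow \Prov_T(x)) \bigr)$.
\end{description}

When we speak of \textit{truth assignments}, \textit{satisfiability}, and \textit{tautological consequence} for $\LA$-formulas, we treat atomic formulas and formulas beginning with a quantifier as propositional variables.
We use two textbook facts (see \cite{HP}).
First, $\PA$ proves that every tautological consequence of finitely many theorems of $T$ is a theorem of $T$.
Second, \textit{formalized $\Sigma_1$-completeness} holds: for each $\Sigma_1$ formula $\sigma(\vec{x})$, $\PA$ proves that if $\sigma(\vec{x})$, then $T$ proves the corresponding numerical instance of $\sigma$.

\subsection{Derivability conditions}

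\begin{defn}
Let $U$ be $\PA$ or $T$.
The following are conditions on $\PR_T(x)$ \textit{over $U$}, where $\varphi$ and $\psi$ range over all $\LA$-formulas.
\begin{description}
	\item [$\M$:] $T \vdash \varphi \to \psi$ implies $U \vdash \PR_T(\gn{\varphi}) \to \PR_T(\gn{\psi})$.
	\item [$\DT$:] $U \vdash \PR_T(\gn{\varphi}) \to \PR_T(\gn{\PR_T(\gn{\varphi})})$.
	\item [$\CP$:] $U \vdash \neg \PR_T(\gn{0=1})$.
	\item [$\CD$:] $U \vdash \neg \bigl(\PR_T(\gn{\varphi}) \land \PR_T(\gn{\neg \varphi}) \bigr)$.
\end{description}
If $U$ is not mentioned, it is $T$.
\end{defn}

Rosser provability predicates always satisfy $\CP$.
This follows from (R1), since $\neg\, 0=1$ has a $T$-proof and $0=1$ has none.

\subsection{Modal logics of provability predicates}

Modal formulas are built from $p_0, p_1, \ldots$ and $\bot$ by $\to$ and $\Box$.
In particular, $\neg A$ abbreviates $A \to \bot$, and $\top$ abbreviates $\neg \bot$.
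An \textit{arithmetical interpretation} based on $\PR_T(x)$ is a map $f$ from modal formulas to $\LA$-sentences that commutes with $\to$, sends $\bot$ to $0=1$, and sends $\Box A$ to $\PR_T(\gn{f(A)})$.
The \textit{provability logic} $\PL(\PR_T)$ consists of those $A$ for which $T \vdash f(A)$ under every such $f$.

\section{Monotonic modal logics}\label{Sec:MML}

The logic $\MN$ is generated from the tautologies by modus ponens and the rules \textsc{Nec} $\dfrac{A}{\Box A}$ and \textsc{RM} $\dfrac{A \to B}{\Box A \to \Box B}$.
The table defines four extensions, which have the same rules.
It also lists what we call the \textit{conditions for} each logic.
\begin{center}
\begin{tabular}{lll}
Logic & Additional axioms & Conditions \\ \hline
$\MN$ & none & $\M$ \\
$\MNF$ & $\Box A \to \Box \Box A$ & $\M$, $\DT$ \\
$\MNP$ & $\neg \Box \bot$ & $\M$, $\CP$ \\
$\MNPF$ & $\neg \Box \bot$, \ $\Box A \to \Box \Box A$ & $\M$, $\CP$, $\DT$ \\
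$\MND$ & $\neg (\Box A \land \Box \neg A)$ & $\M$, $\CD$
\end{tabular}
\end{center}
From now on, $L$ is one of these five logics.
We call $\MNF$ and $\MNPF$ the \textit{$4$-logics}, and $\MNP$, $\MNPF$, and $\MND$ the \textit{$\mathrm{P}$-logics}.
Every $\mathrm{P}$-logic proves $\neg \Box \bot$; for $\MND$ this is because \textsc{Nec} gives $\Box \neg \bot$.
Hence, by \textsc{RM}, if a $\mathrm{P}$-logic proves $\neg A$, then it proves $\neg \Box A$.

\section{Arithmetical completeness of the five logics}\label{Sec:AC}

We begin with the easy direction.

\begin{prop}[Arithmetical soundness]\label{Prop:sound}
Let $U$ be $\PA$ or $T$, and let $\PR_T(x)$ be a provability predicate satisfying the conditions for $L$ over $U$.
If $L \vdash A$, then $U \vdash f(A)$ for every arithmetical interpretation $f$ based on $\PR_T(x)$.
\end{prop}
\begin{proof}
Use induction on the derivation of $A$, noting that $\PA \subseteq U \subseteq T$.
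Tautologies and modus ponens are immediate.
The definition of a provability predicate handles \textsc{Nec}, and $\M$ handles \textsc{RM}.
Each additional axiom follows from the matching condition.
For the axiom of $\MND$, we also apply $\M$ to the implication $f(\neg B) \to \neg f(B)$.
\end{proof}

Some notation is needed for the converse.
For $m \in \omega \cup \{\omega\}$, let $F_m$ be the set of formulas less than $m$, and let $P_m$ be the set of formulas having a $T$-proof less than $m$.
We write $\vdash_m \varphi$ if $\varphi$ is a tautological consequence of $P_m$.
So $\vdash_m \varphi$ implies $T \vdash \varphi$, and for $m = \omega$ the two are equivalent.
For finite $m$, the relation $\vdash_m \varphi$ is primitive recursive in $m$ and $\varphi$.

The following statement combines the main theorems of Sections 4, 5, and 6 of \cite{KK}.

\begin{thm}[Uniform arithmetical completeness]\label{Thm:main}
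For each $L$ among $\MN$, $\MNF$, $\MNP$, $\MNPF$, and $\MND$, there is a $\Sigma_1$ provability predicate $\PR_T(x)$ of $T$ with the following properties.
\begin{enumerate}
	\item It satisfies the conditions for $L$ over $\PA$.
	Hence $L \vdash A$ implies $\PA \vdash f(A)$ for all arithmetical interpretations $f$ based on it.
	\item For some arithmetical interpretation $f$ based on it, $L \vdash A$ is equivalent to $T \vdash f(A)$ for all modal formulas $A$.
	\item If $L$ is $\MNP$, $\MNPF$, or $\MND$, it is a Rosser provability predicate.
\end{enumerate}
\end{thm}
\begin{proof}
We define two $\Sigma_1$ formulas $\PR_T(x)$ and $Q(x)$ by self-reference.
We abbreviate $\PR_T(\gn{\varphi})$ by $\Box \varphi$ and $Q(\num{i})$ by $q_i$.

Let $m \in \omega \cup \{\omega\}$.
A set $Z \subseteq F_m$ is \textit{$m$-admissible} if the following hold for all $\varphi, \psi \in F_m$.
\begin{description}
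	\item [(n)] If $\vdash_m \varphi$, then $\varphi \in Z$.
	\item [(m)] If $\vdash_m \varphi \to \psi$ and $\varphi \in Z$, then $\psi \in Z$.
	\item [(p)] (For $\mathrm{P}$-logics only.) If $\vdash_m \neg \varphi$, then $\varphi \notin Z$.
	\item [(d)] (For $\MND$ only.) If $\varphi \in Z$, then $\neg \varphi \notin Z$.
	\item [(t)] (For $4$-logics only.) If $\varphi \in Z$ and $\Box \varphi \in F_m$, then $\Box \varphi \in Z$.
\end{description}
For $Z \subseteq F_m$ and $V \subseteq \{i \mid i < m\}$, put
\begin{align*}
	\Diag_m(Z, V) := {} & \{\Box \varphi \mid \varphi \in Z\} \cup \{\neg \Box \varphi \mid \varphi \in F_m \setminus Z\} \\
	& \cup \{q_i \mid i \in V\} \cup \{\neg q_i \mid i < m,\ i \notin V\}.
\end{align*}
A natural number $m$ is \textit{critical} if $P_{m+1} \cup \Diag_m(Z, V)$ is unsatisfiable for some $m$-admissible $Z$ and some $V \subseteq \{i \mid i < m\}$.
Let $\Sw(m, Z, V)$ say that $m$ is the least critical number and that $(Z, V)$ is the pair with the least code witnessing this.
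All searches involved are bounded, so $\Sw$ is primitive recursive.

We define a primitive recursive function $g$ by two procedures.

\medskip

\textsc{Procedure 1}.
As long as no number $\leq y$ is critical, $g(y)$ is the formula proved by $y$ if $y$ is a $T$-proof, and is $0$ otherwise.

\medskip

\textsc{Procedure 2}.
If $\Sw(m, Z, V)$ holds, then $g(m), g(m+1), \ldots$ runs through
\begin{enumerate}
	\item [(i)] the elements of $Z$ in increasing order.
\end{enumerate}
If $L$ is $\MN$ or $\MNF$, all later values are $0$.
If $L$ is a $\mathrm{P}$-logic, $g$ continues with
\begin{enumerate}
	\item [(ii)] the elements of $\{\neg \psi \mid \psi \in F_m\}$ in decreasing order, and then
	\item [(iii)] all formulas in increasing order.
\end{enumerate}

Let $\Prf(x, y)$ be $\Fml(x) \land x = g(y)$.
We take $\PR_T(x)$ to be $\exists y\, \Prf(x, y)$ if $L$ is $\MN$ or $\MNF$, and the formula (\ref{Eq:Ros}) otherwise.
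We take $Q(x)$ to be $\exists m, Z, V\, (\Sw(m, Z, V) \land x \in V)$.

The self-reference is resolved as usual.
Given a code $e$ of a pair of formulas $\theta(u, x)$ and $\eta(u, x)$, read $\Box \varphi$ as $\theta(\num{e}, \gn{\varphi})$ and $q_i$ as $\eta(\num{e}, \num{i})$.
Then $\Sw$ and $g$ are primitive recursive with $e$ as a parameter.
Writing the variable $u$ for this parameter, we get formulas $\PR_T(u, x)$ and $Q(u, x)$.
Now let $e$ be the code of this very pair, and substitute $\num{e}$ for $u$.

\begin{cl}\label{Cl:ext}
Provably in $\PA$, if $\Sw(m, Z, V)$, then $\PR_T(\varphi) \leftrightarrow \varphi \in Z$ for all $\varphi \in F_m$, and $Q(i) \leftrightarrow i \in V$ for all $i$.
\end{cl}
\begin{proof}
We work in $\PA$.
The assertion about $Q$ holds because only one triple satisfies $\Sw$.
The formulas output in Procedure 1 are the elements of $P_m$, and $P_m \cap F_m \subseteq Z$ by (n).
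This settles the cases of $\MN$ and $\MNF$.

Let $L$ be a $\mathrm{P}$-logic.
If $\varphi \in Z$, then $\neg \varphi \notin P_m$ by (p), and $\neg \varphi$ does not precede $\varphi$ in list (i).
So $\varphi$ is output before $\neg \varphi$, and $\PR_T(\varphi)$ holds.
If $\varphi \in F_m \setminus Z$, then $\varphi$ is not output before list (ii) begins.
That list contains $\neg \varphi$, and $\varphi$ does not precede $\neg \varphi$ in it.
So $\PR_T(\varphi)$ fails.
\end{proof}

\begin{cl}\label{Cl:incon}
Provably in $\PA$, if some number is critical, then $T$ is inconsistent.
\end{cl}
\begin{proof}
We work in $\PA$, and suppose $\Sw(m, Z, V)$.
By formalized $\Sigma_1$-completeness, $T$ proves $\Sw(\num{m}, \num{Z}, \num{V})$ and correctly decides membership in the finite sets $F_m$, $Z$, and $V$.
Also, $T$ proves the statement in Claim \ref{Cl:ext}.
Therefore $T$ proves every element of $\Diag_m(Z, V)$.
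Thus $P_{m+1} \cup \Diag_m(Z, V)$ is an unsatisfiable finite set of theorems of $T$.
\end{proof}

Since $T$ is consistent and $\PA$ is sound, \emph{no natural number is critical}.

\begin{cl}\label{Cl:con}
Provably in $\PA$, if no number is critical, then
\begin{enumerate}
	\item $T$ is consistent, and
	\item if $L$ is a $4$-logic, $T \nvdash \neg \varphi$ implies $T \nvdash \neg \Box \varphi$ for all $\varphi$.
\end{enumerate}
\end{cl}
\begin{proof}
We work in $\PA$, and suppose that no number is critical.
Put
\[
	Z_m := \begin{cases}
		\{\varphi \in F_m \mid {} \nvdash_m \neg \varphi\} & \text{if $L$ is a $4$-logic}, \\
		\{\varphi \in F_m \mid {} \vdash_m \varphi\} & \text{otherwise}.
	\end{cases}
\]
We show by induction on $m$ that $P_m$ is satisfiable and $Z_m$ is $m$-admissible.
For $m = 0$ all the sets are empty.
Assume the statement for $m$.
As $m$ is not critical, some truth assignment $v$ satisfies $P_{m+1} \cup \Diag_m(Z_m, \emptyset)$.
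So $P_{m+1}$ is satisfiable, and this gives at once all the clauses required of $Z_{m+1}$ other than (t).
For (t), let $\varphi \in Z_{m+1}$ and $\Box \varphi \in F_{m+1}$.
Then $\varphi < \Box \varphi \leq m$ and $\nvdash_m \neg \varphi$, so $\varphi \in Z_m$.
Hence $v$ satisfies $\Box \varphi$ as well as $P_{m+1}$, and $\Box \varphi \in Z_{m+1}$.

Clause 1 follows because every $P_m$ is satisfiable.
For clause 2, let $T \nvdash \neg \varphi$.
For every $m > \Box \varphi$ we have $\varphi \in Z_m$, hence $\Box \varphi \in Z_m$ by (t), and hence $\neg \Box \varphi \notin P_m$.
So $T \nvdash \neg \Box \varphi$.
\end{proof}

\begin{cl}\label{Cl:cond}
$\PR_T(x)$ is a provability predicate of $T$ satisfying the conditions for $L$ over $\PA$.
If $L$ is a $\mathrm{P}$-logic, it is a Rosser provability predicate.
\end{cl}
\begin{proof}
By Procedure 1 and Claim \ref{Cl:con}.1, $\PA$ proves:
\begin{quote}
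$(\ast)$ If no number is critical, then $T$ is consistent, and $\PR_T(x)$, $\exists y\, \Prf(x, y)$, and $\Prov_T(x)$ are equivalent for all $x$.
\end{quote}
The hypothesis of $(\ast)$ is true, so the $\Sigma_1$ formula $\PR_T(x)$ defines the set of theorems of $T$ and is a provability predicate.
Likewise $\Prf$ and $\Proof_T$ agree on natural numbers, which gives (R1).
For a $\mathrm{P}$-logic, (R2) is verified in $\PA$ by cases.
If no number is critical, use $(\ast)$.
Otherwise both sides hold for every formula $x$, by list (iii) and Claim \ref{Cl:incon}.

Now fix an instance of one of the conditions for $L$.
Choose $k \in \omega$ so that $F_k$ contains the formulas to which $\PR_T$ is applied in this instance.
Choose it also so that $P_k$ contains $\neg\, 0=1$ and, in the case of $\M$, the premise $\varphi \to \psi$.
Then $\PA$ proves that no number below $k$ is critical.
We argue in $\PA$ by cases.

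Case 1: No number is critical. \\
By $(\ast)$, $\PR_T$ coincides with $\Prov_T$.
So $\M$ follows by modus ponens, $\DT$ by formalized $\Sigma_1$-completeness, and $\CP$ and $\CD$ by the consistency of $T$.

Case 2: $\Sw(m, Z, V)$ holds for some $m$, $Z$, and $V$. \\
Then $m \geq k$.
By Claim \ref{Cl:ext}, $\PR_T$ coincides with membership in $Z$ on $F_k$.
So $\M$, $\DT$, $\CP$, and $\CD$ follow from (m), (t), (p), and (d), respectively.
\end{proof}

This proves clauses 1 and 3 of the theorem.
The rest of the argument takes place outside $\PA$.

\begin{cl}\label{Cl:flex}
If $Z$ is $\omega$-admissible and $V \subseteq \omega$, then $T + \Diag_\omega(Z, V)$ is consistent.
\end{cl}
\begin{proof}
Otherwise $T \vdash \neg \bigwedge X$ for some finite $X \subseteq \Diag_\omega(Z, V)$.
Take $m \in \omega$ so large that $\neg \bigwedge X \in P_m$ and $X \subseteq \Diag_m(Z \cap F_m, \{i \in V \mid i < m\})$.
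The set $Z \cap F_m$ is $m$-admissible, because $\vdash_m \varphi$ implies $\vdash_\omega \varphi$.
So $m$ is critical, which is impossible.
\end{proof}

Let $f$ be the arithmetical interpretation based on $\PR_T(x)$ with $f(p_i) = q_i$.

\begin{cl}\label{Cl:compl}
If $T \vdash f(A)$, then $L \vdash A$.
\end{cl}
\begin{proof}
We use induction on the number of occurrences of $\Box$ in $A$.
Suppose $L \nvdash A$, and take a maximal $L$-consistent set $\Gamma$ with $A \notin \Gamma$.
Let $\Box B_1, \ldots, \Box B_k$ be the distinct boxed formulas that have an occurrence in $A$ outside the scope of any $\Box$.
These occurrences do not overlap.
So the induction hypothesis applies to any Boolean combination in which one $B_j$ occurs once, together with at most one $B_i$ or $\Box B_i$ for $i \neq j$.

Let $\Delta$ consist of $\top$ and all $B_i$ with $\Box B_i \in \Gamma$.
If $L$ is a $4$-logic, add to $\Delta$ also all $\Box B_i$ that belong to $\Gamma$.
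Then $\Box C \in \Gamma$ for every $C \in \Delta$.
Put
\[
	Z := \{\varphi \mid T \vdash f(C) \to \varphi \text{ for some } C \in \Delta\}, \qquad V := \{i \mid p_i \in \Gamma\}.
\]
We first show that
\begin{equation}\label{Eq:truth}
	f(B_j) \in Z \iff \Box B_j \in \Gamma \qquad (1 \leq j \leq k).
\end{equation}
The direction $(\Leftarrow)$ is clear.
Suppose that $\Box B_j \notin \Gamma$ and yet $T \vdash f(C \to B_j)$ for some $C \in \Delta$.
Then $C$ is $\top$, or is $B_i$ or $\Box B_i$ for some $i \neq j$.
The induction hypothesis gives $L \vdash C \to B_j$.
By \textsc{RM}, $L \vdash \Box C \to \Box B_j$, so $\Box B_j \in \Gamma$, a contradiction.

Next we check that $Z$ is $\omega$-admissible.
Clauses (n) and (m) are immediate.
\begin{description}
	\item [(p)] It suffices to show $T \nvdash \neg f(C)$ for $C \in \Delta$.
	For $C = \top$, this is the consistency of $T$.
	Let $\Box B_i \in \Gamma$.
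	Then $L \nvdash \neg \Box B_i$, so $L \nvdash \neg B_i$ as $L$ is a $\mathrm{P}$-logic.
	By the induction hypothesis, $T \nvdash \neg f(B_i)$.
	If $L$ is a $4$-logic, Claim \ref{Cl:con}.2 then gives $T \nvdash \neg f(\Box B_i)$.

	\item [(d)] If $\varphi, \neg \varphi \in Z$, then $T \vdash f(C \to \neg C')$ for some $C, C' \in \Delta$.
	By the proof of (p), $C$ and $C'$ are distinct.
	Both are among $\top, B_1, \ldots, B_k$, so the induction hypothesis gives $\MND \vdash C \to \neg C'$.
	By \textsc{RM}, $\Box \neg C' \in \Gamma$.
	Since $\Box C' \in \Gamma$, this contradicts the axiom of $\MND$.

	\item [(t)] Let $T \vdash f(C) \to \varphi$ with $C \in \Delta$.
	By $\M$, $T \vdash f(\Box C) \to \Box \varphi$.
	If $C$ is $B_i$ with $\Box B_i \in \Gamma$, then $\Box C \in \Delta$, and so $\Box \varphi \in Z$.
	Otherwise $C$ is $\top$ or some $\Box B_i$.
	Then $L \vdash C \to \Box C$, so $T \vdash f(C) \to f(\Box C)$ by clause 1 of the theorem, and again $\Box \varphi \in Z$.
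\end{description}

By Claim \ref{Cl:flex}, the theory $T + \Diag_\omega(Z, V)$ is consistent.
Let $E$ be a propositional variable or one of the $\Box B_j$.
By the choice of $V$ and (\ref{Eq:truth}), this theory proves $f(E)$ if $E \in \Gamma$, and $\neg f(E)$ if $E \notin \Gamma$.
Since $A$ is a Boolean combination of such formulas and $A \notin \Gamma$, the theory proves $\neg f(A)$.
Therefore $T \nvdash f(A)$.
\end{proof}

Clause 2 follows from clause 1 and Claim \ref{Cl:compl}, and the theorem is proved.
\end{proof}

Together with Proposition \ref{Prop:sound}, the theorem yields the following.

\begin{cor}[Arithmetical completeness]
For each of the five logics $L$ and each modal formula $A$, the following are equivalent:
\begin{enumerate}
	\item $L \vdash A$.
	\item $A \in \PL(\PR_T)$ whenever $\PR_T(x)$ is a provability predicate of $T$ satisfying the conditions for $L$.
	\item $A \in \PL(\PR_T)$ whenever $\PR_T(x)$ is a $\Sigma_1$ provability predicate of $T$ satisfying the conditions for $L$.
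\end{enumerate}
Moreover, $\PL(\PR_T) = L$ for one of the predicates in clause 3.
For $\MNP$, $\MNPF$, and $\MND$, both assertions remain true with ``Rosser'' in place of ``$\Sigma_1$''.
\end{cor}

\section{Future work}\label{Sec:FW}

Kurahashi \cite{Kur21} proved that no provability predicate of $T$ satisfies $\M$, $\DT$, and $\CD$ together.
So our construction cannot extend to $\MNDF$, the logic $\MND + (\Box A \to \Box \Box A)$.
It breaks down at Claim \ref{Cl:con}, where the first choice of $Z_m$ need not satisfy (d) and the second need not satisfy (t).

The arithmetical completeness of $\mathsf{EN4}$ and $\mathsf{ENP4}$ is listed as open in \cite{KK2}.
These logics arise from $\MNF$ and $\MNPF$ when \textsc{RM} is weakened to the rule that infers $\Box A \leftrightarrow \Box B$ from $A \leftrightarrow B$.
The notion of admissibility has an obvious analogue for them.
However, the set $\Delta$ in Claim \ref{Cl:compl} would have to contain all the iterates $\Box^n B_i$, and counting boxes would no longer support the induction.

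\begin{prob}
Can a different induction extend the proof of Theorem \ref{Thm:main} to $\mathsf{EN4}$ and $\mathsf{ENP4}$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Ara}
T.~Arai.
Derivability conditions on Rosser's provability predicates.
\textit{Notre Dame Journal of Formal Logic}, 31(4):487--497, 1990.

\bibitem{BS}
J.~Becker and B.~Sierra Miranda.
Solovay's construction via proof search.
arXiv:2611.17165, 2026.

\bibitem{GS}
D.~Guaspari and R.~M. Solovay.
Rosser sentences.
\textit{Annals of Mathematical Logic}, 16(1):81--99, 1979.

\bibitem{HP}
P.~H\'ajek and P.~Pudl\'ak.
\textit{Metamathematics of First-Order Arithmetic}.
Springer, 1993.

\bibitem{Ind}
A.~Indrzejczak.
Sequent calculi for monotonic modal logics.
\textit{Bulletin of the Section of Logic}, 34(3):151--164, 2005.

\bibitem{Kog}
H.~Kogure.
Provability interpretation of non-normal modal logics having neighborhood semantics.
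arXiv:2511.16488, 2025.

\bibitem{KK}
H.~Kogure and T.~Kurahashi.
Arithmetical completeness theorems for monotonic modal logics.
\textit{Annals of Pure and Applied Logic}, 174(7):103271, 2023.
arXiv:2208.03555.

\bibitem{KK2}
H.~Kogure and T.~Kurahashi.
Modal logical aspects of provability predicates and consistency statements.
arXiv:2511.15531, 2025.

\bibitem{KK3}
H.~Kogure and T.~Kurahashi.
Modal logics of conjunctively closed provability predicates.
arXiv:2607.08730, 2026.

\bibitem{Kri}
S.~A. Kripke.
``Flexible'' predicates of formal number theory.
\textit{Proceedings of the American Mathematical Society}, 13:647--650, 1962.

\bibitem{Kur20}
T.~Kurahashi.
Rosser provability and normal modal logics.
\textit{Studia Logica}, 108:597--617, 2020.

\bibitem{Kur21}
T.~Kurahashi.
Rosser provability and the second incompleteness theorem.
In \textit{Advances in Mathematical Logic}, pages 77--97. Springer, 2021.
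arXiv:1902.06863.

\bibitem{Mos}
A.~Mostowski.
A generalization of the incompleteness theorem.
\textit{Fundamenta Mathematicae}, 49:205--232, 1961.

\bibitem{Sol}
R.~M. Solovay.
Provability interpretations of modal logic.
\textit{Israel Journal of Mathematics}, 25:287--304, 1976.

\end{thebibliography}

\end{document}
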